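\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FFF}{\mathbf{F}}
\newcommand{\KKK}{\mathbf{K}}
\newcommand{\LLL}{\mathbf{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cr}{\operatorname{Cr}}
\renewcommand{\ge}{\geqslant}
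\renewcommand{\le}{\leqslant}

\title[Jordan property over a finite field]
{A short proof of the Jordan property for the plane Cremona group over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Prokhorov and Shramov on the Jordan
property of the plane Cremona group over a finite field. It yields the exact
Jordan constant for every field with more than two elements, and it uses no
classification of finite groups acting on curves or surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finite subgroups of a group of birational transformations can seldom be
listed. A more accessible problem is to decide how far they can be from
abelian groups.

\begin{definition}[{\cite[Definition~2.1]{Popov}}]
Let $\Gamma$ be a group. Suppose that for some integer~$J$ each finite
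subgroup $G\subset\Gamma$ has a normal abelian subgroup $A$ with
$[G:A]\le J$. Then $\Gamma$ is said to be \emph{Jordan}, and the least such $J$
is its \emph{Jordan constant}.
\end{definition}

Let $\Cr_2(\KKK)$ be the group of birational automorphisms of $\PP^2$ over a
field $\KKK$. By a theorem of J.-P.\,Serre \cite[Theorem~5.3]{Serre}, it is
Jordan if $\KKK$ has characteristic zero. It is not Jordan if $\KKK$ is
algebraically closed of characteristic $p>0$, because then it contains all the
groups~$\PSL_2(\FFF_{p^r})$.

Now let $\FFF_q$ be the field with $q$ elements, let $p$ be its
characteristic, and put
$$
N_q=|\PGL_3(\FFF_q)|=q^3(q^2-1)(q^3-1).
$$
Yu.\,Prokhorov and C.\,Shramov \cite[Theorem~1.2]{PS} proved that
$\Cr_2(\FFF_q)$ is Jordan, that its Jordan constant equals $N_q$ for
$q\notin\{2,4,8\}$, and that it is at most
$|\mathrm{W}(\mathrm{E}_8)|=696\,729\,600$ for $q\in\{2,4,8\}$.
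A.\,Vikulova \cite{Vikulova} then showed that the constant is $N_q$ for $q=4$
and $q=8$ as well, and is $720$ for $q=2$. Recently A.\,Zaitsev \cite{Zaitsev}
extended the Jordan property to all geometrically irreducible surfaces
over~$\FFF_q$. The purpose of this note is to give a short proof of the
following statement.

\begin{theorem}\label{theorem:main}
The group $\Cr_2(\FFF_q)$ is Jordan. Its Jordan constant equals $N_q$
if~$q\ge 3$, and does not exceed $5184$ if $q=2$.
\end{theorem}

The numbers $N_q$ increase with $q$, and
\begin{equation}\label{eq:values}
N_3=5616,\qquad N_4=60\,480,\qquad N_8=16\,482\,816.
\end{equation}
Thus Theorem~\ref{theorem:main} contains the whole of \cite[Theorem~1.2]{PS},
together with the cases $q=4$ and $q=8$ of~\cite{Vikulova}. We do not reprove
Vikulova's exact value for $q=2$.

\medskip
As in \cite{PS}, the equivariant Minimal Model Program reduces the theorem to
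groups acting on conic bundles and on del Pezzo surfaces. For conic bundles,
the proof in \cite{PS} goes through the classification of finite subgroups of
$\PGL_2$ in characteristic~$p$, and discards the large ones by a study of
element orders in $\GL_n$, $\PGL_n$, and $\PSL_2$. For del Pezzo surfaces, it
relies on the results of Dolgachev and Duncan \cite{DD} on the automorphism
groups in degrees $3$ and $4$, and on Stichtenoth's bound \cite{Stichtenoth}
for automorphism groups of curves. An argument from \cite{Vikulova} makes the
last of these unnecessary, but the others are still used in \cite{Vikulova}
and~\cite{Zaitsev}.

We replace them by two counting arguments. First, if a finite group acts on a
conic over $\FFF_q(t)$, then its preimage in $\SL_2$ has at most $2q-1$
different traces. Unless the preimage is triangular, its elements are
determined by four traces subject to one quadratic equation, and so the
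original group has order at most $(2q-1)^3$. Second, for del Pezzo surfaces of
degrees $3$ to $6$ the order of the Weyl group is already a sufficient bound,
except for cubic surfaces over $\FFF_2$ and $\FFF_3$. These two fields are too
small for all $27$ lines to be defined over them. So the Frobenius element of
the Weyl group is non-trivial, and passing to its centralizer improves the
bound by a factor of $10$, which is enough.

Both arguments adapt known ideas. Counting the elements of a linear group by
their traces goes back to Burnside \cite{Burnside}; a theorem of Burnside type
is applied to finite subgroups of algebraic groups in~\cite{SV}. The fact that
automorphisms of a cubic surface commute with the Galois action on its lines
is a standard tool, see for example \cite{Trepalin}
and~\cite{Vikulova-cubic}. The treatment of degrees $9$ and $2$ and the
passage from conics to conic bundles follow \cite{PS}, and the treatment of
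degree $1$ follows~\cite{Vikulova}. We include these short steps in full, so
no statement of those two papers is used.

\medskip
Section~\ref{section:groups} contains two lemmas on linear groups, and
Section~\ref{section:conics} applies the first of them to conics.
Section~\ref{section:DP} deals with del Pezzo surfaces.
Section~\ref{section:CB} deals with conic bundles and ends with the proof of
Theorem~\ref{theorem:main}.

Throughout, $\bar{\KKK}$ is an algebraic closure of a field $\KKK$, and
$\bar S$ is the base change to $\bar{\FFF}_q$ of a surface $S$ over $\FFF_q$.
Automorphisms of a variety are defined over its base field, and conics are
smooth. We use freely that a variety over a finite field which becomes
isomorphic to $\PP^n$ over the algebraic closure is itself isomorphic
to~$\PP^n$, see \cite[Chapter~X, \S\S6--7]{Serre-LF}.

\section{Groups}
\label{section:groups}

This section contains the facts about linear groups that we need. We rely on
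two textbook results.
\begin{itemize}
\item
\emph{Burnside's theorem} \cite[Chapter~XVII, \S3]{Lang}: if $\LLL$ is an
algebraically closed field, then a subgroup of $\GL_n(\LLL)$ that acts
irreducibly on $\LLL^n$ spans the matrix algebra $\Mat_n(\LLL)$.
\item
\emph{The Schwartz--Zippel lemma} \cite{Schwartz}: if $T$ is a finite subset
of a field, then a non-zero polynomial of degree $e$ in $n$ variables has at
most $e|T|^{n-1}$ zeros in~$T^n$.
\end{itemize}

\begin{lemma}\label{lemma:traces}
Let $\LLL\supset\FFF_q$ be an algebraically closed field, let $H$ be a finite
subgroup of $\PGL_2(\LLL)=\SL_2(\LLL)/\{\pm1\}$, and let
$\tilde H\subset\SL_2(\LLL)$ be its preimage. Assume that $\tr(h)^2\in\FFF_q$
for all $h\in\tilde H$. Then $H$ has a characteristic abelian subgroup of
index at most $(2q-1)^3$.
\end{lemma}

\begin{proof}
The traces of the elements of $\tilde H$ belong to the set
$$
T=\{\tau\in\LLL\mid \tau^2\in\FFF_q\},
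$$
which has $2q-1$ elements for odd $q$, and $q$ elements for even $q$.

Assume first that $\tilde H$ acts reducibly on $\LLL^2$, so that it is upper
triangular in some basis. The upper left entry is a homomorphism
$\lambda\colon\tilde H\to\LLL^*$. Its kernel consists of unitriangular
matrices, and hence is an abelian $p$-group. Its image has order prime to~$p$,
and this order is at most $2|T|$, since $\lambda(h)+\lambda(h)^{-1}\in T$.
Thus the image of $\ker\lambda$ in $H$ is an abelian normal Sylow
$p$-subgroup. In particular, it is characteristic, and its index is at most
$2|T|\le(2q-1)^3$.

Assume now that $\tilde H$ acts irreducibly. By Burnside's theorem it contains
a basis $a_1,\ldots,a_4$ of $\Mat_2(\LLL)$. The bilinear form $\tr(xy)$ is
non-degenerate in every characteristic, so the four functions
$x\mapsto\tr(a_ix)$ are linear coordinates on $\Mat_2(\LLL)$. In these
coordinates $\tilde H$ lies in $T^4$, and the quadratic polynomial $\det-1$
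vanishes on it. The Schwartz--Zippel lemma gives
$$
|\tilde H|\le 2|T|^3.
$$
For odd $q$ we get $|H|=|\tilde H|/2\le(2q-1)^3$, and for even $q$ we get
$|H|\le 2q^3\le(2q-1)^3$. So the trivial subgroup has the required index.
\end{proof}

The next lemma is well known (cf.~\cite[Lemma~2.4]{PS}); it gives the lower
bound in Theorem~\ref{theorem:main}. We prove it by a standard argument on
doubly transitive groups.

\begin{lemma}\label{lemma:PGL3}
Every normal abelian subgroup $A$ of $\PGL_3(\FFF_q)$ is trivial.
\end{lemma}

\begin{proof}
The action of $\PGL_3(\FFF_q)$ on $\PP^2(\FFF_q)$ is faithful and doubly
transitive. If $A$ is non-trivial, it is therefore transitive. Being abelian,
it is simply transitive, so that $|A|=q^2+q+1$. The transformation
$g\colon(x:y:z)\mapsto(x+z:y:z)$ fixes exactly $q+1$ points of
$\PP^2(\FFF_q)$; let $P$ be one of them. For $a\in A$ we have
$g(aP)=(gag^{-1})P$, so $g$ fixes $aP$ if and only if $g$ commutes with $a$.
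Hence the centralizer of $g$ in $A$ has order $q+1$. This is impossible, since
$q+1$ does not divide $q^2+q+1$.
\end{proof}

\section{Conics}
\label{section:conics}

Here we check that Lemma~\ref{lemma:traces} applies to finite groups acting on
conics over $\FFF_q(t)$ and similar fields.

\begin{lemma}\label{lemma:conic}
Let $\KKK\supset\FFF_q$ be a field in which $\FFF_q$ is algebraically closed,
and let $\cC$ be a conic over $\KKK$. Then every finite subgroup
$H\subset\Aut(\cC)$ has a characteristic abelian subgroup of index at most
$(2q-1)^3$.
\end{lemma}

\begin{proof}
Identify $\cC$ with $\PP^1$ over $\bar{\KKK}$, so that
$H\subset\PGL_2(\bar{\KKK})$. Let $h\in\SL_2(\bar{\KKK})$ represent an element
$g\in H$. The eigenvalues $\lambda^{\pm1}$ of $h$ are roots of unity, so
$\tr(h)$ is algebraic over $\FFF_q$.

In a suitable coordinate on $\PP^1$ we have $g(z)=\lambda^2z+b$. The action of
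$g$ on the space of regular vector fields is triangular in the basis
$\partial_z$, $z\partial_z$, $z^2\partial_z$, and its trace is
$$
\lambda^2+1+\lambda^{-2}=\tr(h)^2-1.
$$
This action comes by extension of scalars from the action of $g$ on the
$\KKK$-vector space $H^0(\cC,\mathcal{T}_{\cC})$. Therefore $\tr(h)^2$ lies in
$\KKK$, and hence in $\FFF_q$. Now apply Lemma~\ref{lemma:traces}.
\end{proof}

\begin{remark}
One may take for $\KKK$ the function field of any geometrically integral curve
over $\FFF_q$. The resulting bound does not depend on the curve, whereas the
one given by \cite[Lemma~2.5]{Zaitsev} grows with its gonality.
\end{remark}

\section{Del Pezzo surfaces}
\label{section:DP}

Throughout this section $S$ is a del Pezzo surface over $\FFF_q$, that is, a
smooth projective geometrically irreducible surface with $-K_S$ ample, and
$d=K_S^2$ is its degree. We recall the basic geometry of these surfaces, valid
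in every characteristic; see \cite[\S\S23--26]{Manin} and
\cite[\S III.3, especially Theorem~III.3.5]{Kollar}.
\begin{enumerate}
\item[(a)]
One has $1\le d\le9$. Either $\bar S\cong\PP^1\times\PP^1$ and $d=8$, or
$\bar S$ is the blow-up of $\PP^2$ at $9-d$ distinct points, no three of which
are collinear. In the latter case we write $E_i$ for the exceptional curves
and $\ell$ for the pull-back of the class of a line.

\item[(b)]
Let $W$ be the group of automorphisms of $\Pic(\bar S)$ preserving the
intersection form and the canonical class. For $d=6,5,4,3$ it is a Weyl group
of order $12$, $120$, $1920$, $51\,840$, respectively.

\item[(c)]
If $d=3$, then $|-K_S|$ embeds $S$ into $\PP^3$ as a cubic surface. The $27$
lines on $\bar S$ correspond bijectively to the classes $D$ with
$D^2=K_S\cdot D=-1$. These classes are
$$
E_i,\qquad L_{ij}=\ell-E_i-E_j,\qquad Q_i=2\ell-\sum_{j\ne i}E_j .
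$$

\item[(d)]
If $d=2$, then $|-K_S|$ defines a morphism of degree $2$ onto $\PP^2$. If
$d=1$, then the sections of $-K_S$ and $-2K_S$ generate a polynomial ring
$\FFF_q[x,y,z]$ with $x,y,z$ of degrees $1,1,2$, and define a morphism of
degree $2$ onto $\PP(1,1,2)$.
\end{enumerate}
We denote by $\sigma$ the Frobenius element of the Galois group of
$\bar{\FFF}_q$ over $\FFF_q$. Its action on $\bar S$ commutes with that of
$\Aut(S)$.

\begin{lemma}\label{lemma:high}
Let $d\ge7$, and let $G\subset\Aut(S)$ be a subgroup with $\rk\Pic(S)^G=1$.
Then $|G|\le N_q$.
\end{lemma}

\begin{proof}
If $\bar S$ is the blow-up of one or two points, then the sum of all its
$(-1)$-curves is a $G$-invariant divisor defined over $\FFF_q$. Its class is
$E_1$ or $\ell$, respectively, and is not proportional to $K_S$, contrary to
the assumption. If $\bar S\cong\PP^2$, then $S\cong\PP^2$ and $|G|\le N_q$.

Let $\bar S\cong\PP^1\times\PP^1$, and let $G_0\subset G$ be the subgroup of
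index at most $2$ that preserves both rulings. If $\sigma$ also preserves
them, then they descend to two morphisms $S\to\PP^1$, and $G_0$ embeds into
$\PGL_2(\FFF_q)\times\PGL_2(\FFF_q)$. If $\sigma$ interchanges them, then they
descend to morphisms to $\PP^1$ over $\FFF_{q^2}$. An element of $G_0$ acting
trivially on the base of one ruling then acts trivially on the base of the
other, since it commutes with $\sigma$; so $G_0$ embeds into
$\PGL_2(\FFF_{q^2})$. In both cases $|G_0|<q^6$, and
\[
|G|<2q^6<3q^3(q^3-1)\le N_q.\qedhere
\]
\end{proof}

For cubic surfaces we need a rough estimate for centralizers in $W$.

\begin{lemma}\label{lemma:centralizer}
Let $d=3$, and suppose that $w\in W$ moves at least one of the $27$ lines.
Then the centralizer of $w$ in $W$ has order at most $5184$.
\end{lemma}

\begin{proof}
Recall the classical fact that $W$ is transitive on the lines, and that the
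stabilizer $W'$ of $E_6$ is transitive both on the $16$ lines disjoint from
$E_6$ and on the $10$ other lines that meet it. (To see this, use the
permutations of the indices and the reflection in $\ell-E_1-E_2-E_3$. This
reflection fixes $E_6$ and sends $E_1$, $L_{45}$, $L_{46}$ to $L_{23}$, $Q_6$,
$Q_5$, respectively.)

After conjugating $w$, we may assume that $w(E_6)\ne E_6$. As $u$ runs through
$W'$, the line $uwu^{-1}(E_6)=u(w(E_6))$ takes at least $10$ values. So $w$
has at least $10$ conjugates, and its centralizer has order at most
$51\,840/10$.
\end{proof}

\begin{lemma}\label{lemma:middle}
Let $3\le d\le6$. Then every subgroup $G\subset\Aut(S)$ has a normal abelian
subgroup of index at most $\max\{N_q,5184\}$.
\end{lemma}

\begin{proof}
Let $A$ be the kernel of the homomorphism $G\to W$. It preserves each
curve~$E_i$, so it acts faithfully on $\PP^2$ over $\bar{\FFF}_q$, fixing
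three non-collinear points. Thus $A$ is diagonal in suitable coordinates, and
hence abelian. By (b) we have $[G:A]\le1920$ if $d\ge4$. By (b)
and~\eqref{eq:values} we have $[G:A]\le51\,840<N_q$ if $q\ge4$.

This leaves the case $d=3$, $q\le3$. The five triangles
$$
E_6+L_{i6}+Q_i\sim-K_S,\qquad 1\le i\le5,
$$
are cut out by five distinct planes through $E_6$. If $\sigma$ preserved every
line, then $E_6$ and these planes would be defined over $\FFF_q$. But a line
in $\PP^3$ over $\FFF_q$ lies in only $q+1\le4$ planes defined over $\FFF_q$.
So $\sigma$ acts on $\Pic(\bar S)$ as an element of $W$ that moves some line.
The subgroup $G/A\subset W$ centralizes this element, and
Lemma~\ref{lemma:centralizer} gives $[G:A]\le5184$.
\end{proof}

The proof of the next lemma is that of \cite[Lemma~5.2]{PS} for $d=2$, and
that of \cite[Proposition~1]{Vikulova} for $d=1$.

\begin{lemma}\label{lemma:low}
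Let $d\le2$. Then every subgroup $G\subset\Aut(S)$ has a normal abelian
subgroup of index at most $N_q$.
\end{lemma}

\begin{proof}
The morphism in (d) is $G$-equivariant and has degree $2$. So the kernel $A$
of the action of $G$ on its target has order at most $2$, and is abelian. If
$d=2$, then $G/A\subset\PGL_3(\FFF_q)$. If $d=1$, then each element of $G$
acts on $\FFF_q[x,y,z]$ by an invertible linear substitution in $x,y$ and a
substitution $z\mapsto cz+f(x,y)$, where $c\in\FFF_q^*$ and $f$ is a quadratic
form. These maps form a group of order $|\GL_2(\FFF_q)|\cdot(q-1)q^3$, in
which the $q-1$ scalings $(x,y,z)\mapsto(\mu x,\mu y,\mu^2z)$ act trivially
on $\PP(1,1,2)$. Hence
\[
[G:A]\le q^3\,|\GL_2(\FFF_q)|=q^3(q^2-1)(q^2-q)<N_q.\qedhere
\]
\end{proof}

Lemmas~\ref{lemma:high}, \ref{lemma:middle}, and~\ref{lemma:low} together give

\begin{proposition}\label{proposition:dP}
Let $S$ be a del Pezzo surface over $\FFF_q$, and let $G\subset\Aut(S)$
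satisfy $\rk\Pic(S)^G=1$. Then $G$ has a normal abelian subgroup of index at
most $\max\{N_q,5184\}$.
\end{proposition}

\section{Conic bundles}
\label{section:CB}

It remains to treat conic bundles and to assemble the proof of
Theorem~\ref{theorem:main}. The only property of a conic bundle that we use is
that its generic fiber is a smooth conic over the function field of the base.

\begin{lemma}\label{lemma:CB}
Let a finite group $G$ act faithfully on a surface $S$ over $\FFF_q$, and let
$S\to\PP^1$ be a $G$-equivariant conic bundle. Then $G$ has a normal abelian
subgroup of index less than $N_q$.
\end{lemma}

\begin{proof}
The kernel $H$ of the action of $G$ on $\PP^1$ has index at most
$|\PGL_2(\FFF_q)|=q(q^2-1)$. It acts faithfully on the generic fiber, which is
a conic over $\FFF_q(t)$. By Lemma~\ref{lemma:conic} it has a characteristic
abelian subgroup $A$ of index at most $(2q-1)^3$. Then $A$ is normal in $G$,
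and
$$
[G:A]\le q(q^2-1)(2q-1)^3.
$$
So it suffices to check that $(2q-1)^3<q^2(q^3-1)$. For $q=2$ this reads
$27<28$, and for $q\ge3$ we have $(2q-1)^3<8q^3\le q^5-q^3<q^5-q^2$.
\end{proof}

The following standard reduction is also the starting point of~\cite{PS}. It
combines the regularization of a finite birational action
\cite[Lemma~14.1.1]{Prokhorov} with the description of $G$-minimal rational
surfaces in \cite[Theorem~1G]{Iskovskikh}; see also \cite[Theorem~2.7]{Mori}
and, for the smoothness of the generic fiber in characteristic~$2$,
\cite[Corollary~7.3]{Badescu}.

\begin{theorem}\label{theorem:MMP}
Let $\KKK$ be a perfect field. Every finite subgroup $G\subset\Cr_2(\KKK)$
acts faithfully on a smooth projective rational surface $S$ over $\KKK$ such
that either $S$ is a del Pezzo surface with $\rk\Pic(S)^G=1$, or there is a
$G$-equivariant conic bundle $S\to B$ over a smooth projective curve $B$ of
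genus zero.
\end{theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
Take a finite subgroup $G\subset\Cr_2(\FFF_q)$ and a surface $S$ as in
Theorem~\ref{theorem:MMP}. In the del Pezzo case apply
Proposition~\ref{proposition:dP}. In the conic bundle case $B\cong\PP^1$,
because the base field is finite, and we apply Lemma~\ref{lemma:CB}. In either
case $G$ has a normal abelian subgroup of index at most $\max\{N_q,5184\}$.
This number is $5184$ for $q=2$, and by~\eqref{eq:values} it is $N_q$ for
$q\ge3$.

Conversely, $\Cr_2(\FFF_q)$ contains the group $\PGL_3(\FFF_q)$ of order
$N_q$, whose only normal abelian subgroup is trivial by
Lemma~\ref{lemma:PGL3}. Hence the Jordan constant is at least $N_q$.
\end{proof}

\end{document}
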